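# Which torus bundles are Lagrangian? The Dazord–Delzant obstruction without a fixed affine structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sepe proved that an almost Lagrangian torus bundle has a symplectic form with Lagrangian fibres, inducing a *prescribed* integral affine structure, if and only if its Chern class pairs to zero with the radiance obstruction. We remove the prescription. We decide whether any symplectic form with Lagrangian fibres exists, and we find the cohomology classes of all such forms. This is done over every open base and over every closed aspherical base with virtually polycyclic fundamental group. Conjecturally these include all integral affine manifolds. In the closed case, the total space is determined up to symplectomorphism by its fundamental group and symplectic class. The existence results extend to isotropic fibres.

## 1. Introduction

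Manifolds are smooth, connected and without boundary. *Open* means non-compact.

An *affine $T^k$-bundle* $\pi:M\to B$ is a torus bundle with structure group $\mathrm{GL}_k(\mathbb Z)\ltimes T^k$. We use the following notation.

- $P$ is the local system $H_1(\text{fibre};\mathbb Z)$.
- $V=\operatorname{Hom}(P,\mathbb R)$ is the dual flat vector bundle.
- $c\in H^2(B;P)$ is the Chern class, that is, the obstruction to a section.
- $K\subset H^2(M;\mathbb R)$ is the subspace of classes that restrict to zero on a fibre.

Suppose $k=\dim B=n$. For $r\in H^1(B;V)$, cup products give classes
$$r\cdot c\in H^3(B;\mathbb R),\qquad \det r=\tfrac1{n!}\,r^n\in H^n(B;\Lambda^nV).$$

A *Lagrangian form* is any symplectic form on $M$ for which the fibres are Lagrangian. It induces an integral affine structure on $B$ with period lattice identified with $P$. Such a structure is the same as a closed form $\theta\in\Omega^1(B;V)$ that is an isomorphism $TB\to V$. Its *radiance obstruction* is $[\theta]$ [GH1]. The bundle is *almost Lagrangian* if some such $\theta$ exists.

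### Previous results

Sepe [S3, §3.2] asks for the obstruction to a Lagrangian form on an almost Lagrangian bundle. Building on Duistermaat [Du], Dazord–Delzant [DD] and [S2], he proves the following.

> **Theorem (Sepe).** A Lagrangian form inducing a given $\theta$ exists if and only if $[\theta]\cdot c=0$.

The words "inducing a given $\theta$" are implicit in [S3], and they are essential (see Corollary 5 below). If $[\theta]\cdot c\neq0$, the theorem does not decide whether the bundle has a Lagrangian form.

The extensions of this theory to singular fibres, such as [Zu, FM], also fix the affine data. To my knowledge, classifications that do not fix it are known only over closed surfaces [Mi, S1, Ko], where the obstruction is always zero. Classification up to arbitrary symplectomorphism is listed as a further problem in [LS, §6.4].

Two relevant existence theorems make no reference to a fibration. One is Gromov's h-principle for symplectic forms on open manifolds (see [EM]). The other is Kasuya's theorem [Ka] that cohomologically symplectic infra-solvmanifolds are symplectic.

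### New results

Call a manifold *of polycyclic type* if it is closed, aspherical and has virtually polycyclic fundamental group. The standard smooth manifolds of this type are the *infra-solvmanifolds* (§4.1). They include closed flat manifolds, nilmanifolds and solvmanifolds.

**Theorem 1.** *Let $\pi:M\to B$ be an affine $T^n$-bundle over an $n$-manifold, and let $a\in H^2(M;\mathbb R)$.*

**(A)** *If $B$ is open, then $a$ contains a Lagrangian form if and only if $a\in K$ and $TB\cong V$ as vector bundles.*

**(B)** *If $B$ is of polycyclic type, then $a$ contains a Lagrangian form if and only if $a\in K$, $a^n\ne0$, and $B$ is an infra-solvmanifold.*

*In particular, every almost Lagrangian bundle over an open base has a Lagrangian form, and even an exact one. An almost Lagrangian bundle over a base of polycyclic type has a Lagrangian form if and only if*
$$\text{there is } r\in H^1(B;V)\ \text{ with }\ r\cdot c=0\ \text{ and }\ \det r\neq0. \tag{1}$$
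*Every such $r$ is the radiance obstruction of a Lagrangian form on $M$.*

Criterion (1) involves only a linear map and a polynomial on a finite-dimensional cohomology group. No affine structure appears in it.

Over open bases we also classify the torus-invariant Lagrangian forms in each class up to deformation (§3). Over closed bases we prove rigidity. If $B$ is aspherical, then so is $M$, and we regard $[\omega]$ as a class on $\pi_1M$. The fundamental group $L$ of the fibre is then a normal subgroup of $\pi_1M$.

**Theorem 2.** *Let $(M,\omega)\to B$ and $(M',\omega')\to B'$ be Lagrangian torus bundles over bases of polycyclic type, with fibre groups $L$ and $L'$. Every isomorphism $\phi:\pi_1M\to\pi_1M'$ with $\phi^*[\omega']=[\omega]$ is induced by a symplectomorphism. If $\phi(L)=L'$, it is induced by a fibre-preserving one.*

*Up to fibre-preserving symplectomorphism, such bundles of dimension $2n$ correspond bijectively to isomorphism classes of triples $(\Pi,L,a)$, where:*

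- *$\Pi$ is a torsion-free virtually polycyclic group of Hirsch length $2n$;*
- *$L\cong\mathbb Z^n$ is a normal subgroup with $\Pi/L$ torsion-free;*
- *$a\in H^2(\Pi;\mathbb R)$ satisfies $a|_L=0$ and $a^n\neq0$.*

The existence results hold in the isotropic setting of Dazord and Delzant. Over a contractible open subset of $B$, an affine torus bundle is principal. A form on $M$ is *invariant* if it is invariant under these local torus actions.

**Theorem 3.** *Let $M\to B$ be an affine $T^k$-bundle with $\dim M=2m$, and let $a\in K$. Then $a$ contains an invariant symplectic form with isotropic fibres:*

- *for $B$ open, if and only if $TB\cong V\oplus E$ for some symplectic vector bundle $E$;*
- *for $B$ an infra-solvmanifold, if and only if $a^m\neq0$.*

The next two results measure the difference between (1) and Sepe's criterion. Over a closed orientable 3-manifold, his obstruction is non-zero for all Chern classes outside a hyperplane. Over $T^n$ with trivial monodromy, it is non-zero outside a subspace of codimension $\binom n3$.

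**Corollary 4.** *Fix an integral affine 3-manifold of polycyclic type. The real Chern classes of the almost Lagrangian bundles over it that have no Lagrangian form lie on at most three lines through the origin. Three lines occur over the Hantzsche–Wendt manifold, and there the corresponding total spaces have no symplectic form at all.*

**Corollary 5.** *Every principal $T^n$-bundle over $T^n$ has a Lagrangian form if and only if $n\le3$. A generic one has a Lagrangian form if $n\le8$, and has none if $n\ge9$.*

Here *generic* means that the Chern class lies outside the zero set of a certain non-zero polynomial.

### Scope and methods

Theorem 1 leaves out closed bases that are not of polycyclic type. An integral affine manifold of that kind would disprove either the Markus conjecture (closed affine manifolds with parallel volume are complete) or the Auslander conjecture (closed complete affine manifolds have virtually polycyclic fundamental group). Both conjectures are open, and neither is proved or used here.

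Polycyclic type is automatic for closed integral affine manifolds with virtually nilpotent affine holonomy [FGH], and for Kleinian ones with virtually solvable holonomy [DGH]. Proposition 11 gives a sufficient condition in terms of the monodromy alone.

Section 3 adapts Gromov's argument, in the form given in [EM], to invariant forms; compare [FF] for symplectic foliations. Section 4 uses Baues's models [Ba] and Kasuya's observation on their invariant forms. The use of closed unipotent orbits follows an idea of Fried, Goldman and Hirsch [FGH, GH2].

## 2. Invariant forms

Let $\pi:M\to B$ be an affine $T^k$-bundle. Invariant forms compute $H^*(M;\mathbb R)$. Over a contractible open set this follows by averaging. The general case follows from the Čech–de Rham argument for a good cover of $B$.

We use the Liouville–Arnold theorem in the following form [Du]: *every Lagrangian form is invariant for some affine torus bundle structure on the smooth bundle $\pi$.* The objects $P,V,c,K$ depend only on the smooth bundle.

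By a partition of unity, choose a connection $A$. This is an invariant $P_{\mathbb R}$-valued 1-form on $M$ that restricts to the Maurer–Cartan form on each fibre. Its curvature $F=dA$ lies in $\Omega^2(B;P_{\mathbb R})$ and represents the real Chern class up to sign. We omit $\pi^*$ from the notation.

Every invariant 2-form vanishing on the fibres is uniquely of the form
$$\omega=\langle\theta\wedge A\rangle+\beta,\qquad \theta\in\Omega^1(B;V),\quad \beta\in\Omega^2(B). \tag{2}$$
The form $\theta=\theta_\omega$ does not depend on $A$, because $\iota_\xi\omega=-\langle\theta,\xi\rangle$ for vertical vectors $\xi\in P_{\mathbb R}$.

Every invariant 1-form is $\langle h,A\rangle+\alpha$, with $h$ a section of $V$ and $\alpha\in\Omega^1(B)$. Its differential is
$$d(\langle h,A\rangle+\alpha)=\langle dh\wedge A\rangle+\langle h,F\rangle+d\alpha. \tag{3}$$

**Lemma 6.**

(a) *The form (2) is non-degenerate if and only if $\theta:TB\to V$ is onto and $\beta$ is non-degenerate on $\ker\theta$. If $k=\dim B$, this says that $\theta$ is an isomorphism.*

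(b) *A form $\theta$ comes from a closed form (2) if and only if $d\theta=0$ and $[\theta]\cdot c=0$.*

(c) *Every $a\in K$ has a representative (2), and $r(a)=[\theta]$ depends only on $a$. The image of $K$ under $a\mapsto r(a)$ is $\{r:r\cdot c=0\}$.*

(d) *If $B$ is closed and $k=\dim B=n$, then for $a\in K$ we have $a^n\neq0$ if and only if $\det r(a)\ne0$.*

*Proof.* (a) Split $TM$ using $A$. A vector $(v,\xi)$ is in the kernel of $\omega$ exactly when $\theta(v)=0$ and $\iota_v\beta=\theta^*\xi$. The image of $\theta^*$ is the annihilator of $\ker\theta$. So the kernel is zero exactly when $\theta^*$ is injective and $\beta|_{\ker\theta}$ is non-degenerate.

(b) We have
$$d\omega=\langle d\theta\wedge A\rangle-\langle\theta\wedge F\rangle+d\beta.$$
This vanishes exactly when $d\theta=0$ and $d\beta=\langle\theta\wedge F\rangle$.

(c) An invariant representative of $a$ restricts on each fibre to a translation-invariant exact form, which is zero. Two invariant representatives differ by a form (3), so $[\theta]$ is well defined. The last claim follows from (b).

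(d) Integration over the fibre identifies $H^{2n}(M;\mathbb R)$ with $H^n(B;\Lambda^nV)$, the corner term of the Leray–Serre spectral sequence. In a local basis of $P$, counting horizontal degrees gives
$$\omega^n=\pm n!\,\theta_1\wedge\dots\wedge\theta_n\wedge A_1\wedge\dots\wedge A_n .$$
Hence $a^n$ corresponds to $\pm n!\det r(a)$. ∎

Parts (a) and (b) recover Sepe's theorem. It remains to decide when $\theta$ can be made non-degenerate within its cohomology class.

A *bundle map* is a smooth map $\Phi:M\to M'$ of affine torus bundles that covers a map $f$ of the bases and is an affine isomorphism on each fibre. It identifies $V$ with $f^*V'$ and pulls back invariant forms to invariant forms. For forms (2) it satisfies $\theta_{\Phi^*\omega}=f^*\theta_\omega$.

## 3. Open bases

We use two results from [EM]. Let $Z$ be a point or the interval $[0,1]$.

**(H1)** [EM, 4.3.1] An open manifold $B$ contains a polyhedron $Q$ of positive codimension with the following property. For every neighbourhood $O$ of $Q$ there is an isotopy of embeddings $\varphi_t:B\to B$ with $\varphi_0=\mathrm{id}$ and $\varphi_1(B)\subset O$.

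**(H2)** [EM, 3.1.1–3.1.2] Let $\mathcal E\to B$ be a vector bundle and $\varepsilon>0$ a continuous function on $B$. Let $S_z$, $z\in Z$, be a family of sections of $J^1\mathcal E$, holonomic for $z$ near $\partial Z$. Then there are a family of diffeotopies $g_{z,t}$ of $B$, with $g_{z,0}=\mathrm{id}$, and a family of sections $\lambda_z$ of $\mathcal E$ near $g_{z,1}(Q)$, such that $|j^1\lambda_z-S_z|<\varepsilon$. For $z\in\partial Z$ one has $g_{z,t}=\mathrm{id}$ and $j^1\lambda_z=S_z$.

Let $\mathcal F$ be the set of non-degenerate forms (2), not necessarily closed. For $a\in K$, let $\mathcal S_a\subset\mathcal F$ consist of the closed ones in the class $a$. Path components are taken with respect to smooth paths.

**Proposition 7.** *If $B$ is open, then $\pi_0\mathcal S_a\to\pi_0\mathcal F$ is a bijection for every $a\in K$.*

*Proof.* Fix a closed representative $\eta$ of $a$ of the form (2). Invariant 1-forms are the sections of the bundle $\mathcal E=V\oplus T^*B$ over $B$. Exterior differentiation induces a vector bundle map
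$$\delta:J^1\mathcal E\longrightarrow \operatorname{Hom}(TB,V)\oplus\Lambda^2T^*B .$$
It is onto by (3), since $dh$ and $d\alpha$ can be prescribed freely at a point.

Let $\sigma_z$, $z\in Z$, be a family in $\mathcal F$. If $Z=[0,1]$, assume that the family is constant near each endpoint and lies in $\mathcal S_a$ there. At an endpoint, $\sigma_z-\eta$ is then the differential of an invariant 1-form. Since $\delta$ is onto, we can choose sections $S_z$ of $J^1\mathcal E$, holonomic near $\partial Z$, with
$$\eta+\delta S_z=\sigma_z.$$
Choose $\varepsilon$ so small that $\eta+\delta S$ is non-degenerate wherever $|S-S_z|<\varepsilon$ for some $z$.

Apply (H2). Since $Z$ is compact, there is one neighbourhood $O$ of $Q$ such that each $\lambda_z$ is defined and satisfies the estimate on $g_{z,1}(O)$. Over that set, the whole segment from $\sigma_z$ to $\eta+d\lambda_z$ consists of non-degenerate forms.

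Choose $\varphi_t$ for this $O$ by (H1). Parallel transport for $A$ along the paths $t\mapsto g_{z,t}\varphi_t(b)$ gives bundle maps $\Psi_{z,t}:M\to M$ covering $g_{z,t}\varphi_t$, with $\Psi_{z,0}=\mathrm{id}$. They are local diffeomorphisms homotopic to the identity. Hence pull-back by them preserves both $\mathcal F$ and $\mathcal S_a$.

The image of $\Psi_{z,1}$ lies over $g_{z,1}(O)$. Therefore
$$\omega_z=\Psi_{z,1}^*(\eta+d\lambda_z)=\Psi_{z,1}^*\eta+d(\Psi_{z,1}^*\lambda_z)$$
is defined on all of $M$ and belongs to $\mathcal S_a$.

If $Z$ is a point, join $\sigma_z$ to $\omega_z$ in $\mathcal F$ by following first $\Psi_{z,t}^*\sigma_z$ and then the pull-back of the segment above. This proves surjectivity.

If $Z=[0,1]$, then $\omega_z=\Psi_{z,1}^*\sigma_z$ for $z=0,1$. For these values, $t\mapsto\Psi_{z,t}^*\sigma_z$ joins $\sigma_z$ to $\omega_z$ within $\mathcal S_a$. The path $z\mapsto\omega_z$ also lies in $\mathcal S_a$. This proves injectivity. ∎

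**Proof of Theorem 1(A) and the open case of Theorem 3.** By Lemma 6(a), $\mathcal F$ is non-empty exactly when $TB\cong V\oplus E$ with $E$ symplectic. Proposition 7 now gives the open case of Theorem 3. Taking $E=0$ gives sufficiency in Theorem 1(A). Conversely, a Lagrangian form has its class in $K$, and it gives $TB\cong V$ by the Liouville–Arnold theorem and Lemma 6(a). ∎

When $k=\dim B$, membership in $\mathcal F$ places no condition on $\beta$. So the deformation classes of invariant Lagrangian forms in any fixed class $a\in K$ correspond bijectively to the homotopy classes of isomorphisms $TB\to V$.

## 4. Closed bases

### 4.1. Results of Baues

An *infra-solvmanifold* is a closed manifold diffeomorphic to $\Gamma\backslash W$, where $W$ is a simply connected nilpotent Lie group and $\Gamma\subset W\rtimes\operatorname{Aut}W$ is a virtually polycyclic group acting freely and properly discontinuously. By [Ba], this agrees with the usual definition.

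We use three results from [Ba]. The first two are summarised in [Ka, §3]. Let $\Pi$ be a torsion-free virtually polycyclic group.

**(B1)** [Ba, Theorems A.1 and 1.2] There is a linear algebraic group $\mathbf G$ over $\mathbb R$, with real points $G$, such that:

- $\Pi\subset G$ is Zariski dense in $\mathbf G$;
- the unipotent radical $\mathbf U$ contains its own centraliser;
- $\dim\mathbf U$ is the Hirsch length of $\Pi$.

A Levi decomposition $G=U\rtimes R$ gives an action of $G$ on $X=U$, in which $U$ acts by left translation and $R$ by conjugation. The group $\Pi$ acts freely and properly discontinuously, with compact quotient $M_\Pi=\Pi\backslash X$.

**(B2)** [Ba, Theorem 1.8] The $G$-invariant forms on $X$ compute $H^*(M_\Pi;\mathbb R)=H^*(\Pi;\mathbb R)$.

**(B3)** [Ba, Theorem 1.2 and Proposition 3.3] Every isomorphism between the fundamental groups of two infra-solvmanifolds is induced by a diffeomorphism.

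We also use the Chevalley–Rosenlicht theorem: the orbits of a connected Lie group acting on a real vector space by unipotent linear maps are closed [CG, §3.1].

### 4.2. The model

Suppose $\Pi$ has Hirsch length $2m$, and let $a\in H^2(\Pi;\mathbb R)$ satisfy $a^m\ne0$. By (B2), choose a $G$-invariant representative $\omega_a$ of $a$. The form $\omega_a^m$ is non-zero and invariant under a transitive group, so it vanishes nowhere. Thus $\omega_a$ is symplectic; this is Kasuya's argument.

The symplectic manifold $(M_\Pi,\omega_a)$ has been chosen without reference to any fibration. This will give the first assertion of Theorem 2.

**Lemma 8.** *Let $L\cong\mathbb Z^k$ be a normal subgroup of $\Pi$ such that $\Gamma=\Pi/L$ is torsion-free and $a|_L=0$.*

(a) *There is an affine $T^k$-bundle $M_\Pi\to B_L=\Gamma\backslash Y$ with fibre group $L$, where $Y$ is contractible and $B_L$ is an infra-solvmanifold. The form $\omega_a$ is invariant and the fibres are isotropic.*

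(b) *Suppose $k=m$, and put $\theta_a=\theta_{\omega_a}$. The lift of $\theta_a$ to $Y$ equals $dD$ for a diffeomorphism $D:Y\to L_{\mathbb R}^*$. Moreover $D\circ\gamma=\rho(\gamma)\circ D$ for $\gamma\in\Gamma$, where $\rho$ is an affine action whose linear part $\ell$ is the monodromy of $V$.*

*Proof.* (a) The Zariski closure $\mathbf N$ of $L$ is commutative and normal in $\mathbf G$. Its semisimple elements form a normal subgroup of $\mathbf G$ that meets $\mathbf U$ trivially. This subgroup therefore centralises $\mathbf U$, so it is trivial by (B1). Hence $\mathbf N$ is unipotent and normal, and $\mathbf N\subset\mathbf U$.

The group $N=\mathbf N(\mathbb R)$ is a vector group. The subgroup $L$ spans it by Zariski density, and is discrete because it acts properly discontinuously on $X$. Thus $N=L_{\mathbb R}$.

Put $Y=N\backslash X=U/N$. This is a simply connected nilpotent Lie group, on which $\Gamma$ acts through $Y\rtimes\operatorname{Aut}Y$. The map $L\backslash X\to Y$ is a $\Gamma$-equivariant principal $N/L$-bundle, and in particular a proper surjection. So $\Gamma$ acts properly discontinuously and cocompactly on $Y$. It acts freely because it is torsion-free.

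Since $\Gamma$ normalises the torus action, the quotient $M_\Pi\to B_L$ is an affine torus bundle. The form $\omega_a$ is invariant because $N\subset G$. Its restriction to each fibre is translation invariant and has class $a|_L=0$, so it is zero.

(b) For $g\in G$, let $\ell(g)\in\mathrm{GL}(N^*)$ be the contragredient of conjugation by $g$ on $N$. Since $g^*\omega_a=\omega_a$, the identity $\iota_\xi\omega_a=-\langle\theta_a,\xi\rangle$ gives
$$g^*\theta_a=\ell(g)\theta_a\quad\text{on }Y.$$
Let $D:Y\to N^*$ be a primitive of $\theta_a$. It is a local diffeomorphism by Lemma 6(a). The displayed identity shows that $D\circ g=\rho(g)\circ D$ for an affine action $\rho$ of $G$ with linear part $\ell$.

For $u\in U$ the map $\ell(u)$ is unipotent. Hence $\rho(u)$ is unipotent when viewed as a linear map of $N^*\oplus\mathbb R$. The open set $D(Y)$ is an orbit of $\rho(U)$, so it is also closed, and $D(Y)=N^*$.

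Now $D$ is an equivariant local diffeomorphism between homogeneous spaces of $U$, so it is a covering map. Since $N^*$ is simply connected, $D$ is a diffeomorphism. ∎

### 4.3. Lifting maps of bases

The next lemma is a case of the rigidity of Seifert constructions (see [LR]). We include a proof.

**Lemma 9.** *Let $M\to B$ and $M'\to B'$ be affine torus bundles over aspherical bases. Suppose both fundamental groups are identified with $\Pi$ so that both fibre groups equal $L$. Let $f:B\to B'$ be a smooth map with a $\Pi/L$-equivariant lift $\tilde f$ to the universal covers. Then $f$ is covered by a bundle map inducing the identity of $\Pi$. If $f$ is a diffeomorphism, so is this bundle map.*

*Proof.* The universal cover $\tilde M$ is a principal $L_{\mathbb R}$-bundle over the contractible manifold $\tilde B$. The group $L$ acts by translations. An element $g\in\Pi$ satisfies $g(x+\xi)=gx+g_*\xi$, where $g_*$ is the linear extension of conjugation on $L$. The same holds for $\tilde M'$.

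For $b\in\tilde B$, the $L_{\mathbb R}$-equivariant maps $\tilde M_b\to\tilde M'_{\tilde f(b)}$ form an affine space. These spaces form a bundle over $\tilde B$. The group $\Pi$ acts on it by conjugation, and $L$ acts trivially. It therefore descends to a bundle of affine spaces over $B$, which has a smooth section by a partition of unity.

This section is a $\Pi$-equivariant map $\tilde M\to\tilde M'$, and it descends to the required bundle map. The last assertion holds because a bundle map is a diffeomorphism on each fibre. ∎

### 4.4. Every Lagrangian bundle is a model

**Proposition 10.** *Let $(M,\omega)\to B$ be a Lagrangian torus bundle over a base of polycyclic type. Put $\Pi=\pi_1M$ and $a=[\omega]$, and let $L$ be the fibre group. For any choice of $\omega_a$ as in §4.2, there is a symplectomorphism $(M,\omega)\to(M_\Pi,\omega_a)$ that induces the identity of $\Pi$ and covers a diffeomorphism $B\to B_L$.*

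*Proof.* The groups $\Pi$ and $\Gamma=\Pi/L$ are virtually polycyclic. They are torsion-free, being fundamental groups of aspherical manifolds. The closed manifolds $M$ and $M_\Pi$ are homotopy equivalent, so both have dimension $2n$. Also $a|_L=0$ and $a^n\neq0$. Thus Lemma 8 applies.

Give $M$ an affine bundle structure for which $\omega$ is invariant, and put $\theta=\theta_\omega$.

*Step 1: matching the affine structures.* Since $B_L$ is aspherical, there is a smooth map $f:B\to B_L$ with a $\Gamma$-equivariant lift $\tilde f$. Lemma 9 lifts $f$ to a bundle map $\Phi$ with $[\Phi^*\omega_a]=a$. By Lemma 6(c),
$$\theta=f^*\theta_a+dh$$
for a section $h$ of $V$. View $h$ as a map $\tilde h:\tilde B\to L_{\mathbb R}^*$ with $\tilde h\circ\gamma=\ell(\gamma)\tilde h$.

Using the diffeomorphism $D$ of Lemma 8(b), define
$$\tilde f_1=D^{-1}\circ(D\circ\tilde f+\tilde h):\tilde B\to Y.$$
This map is $\Gamma$-equivariant because $\ell$ is the linear part of $\rho$. It descends to a map $f_1:B\to B_L$ with $f_1^*\theta_a=\theta$.

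Both forms are pointwise isomorphisms, so $f_1$ is a local diffeomorphism. Since the manifolds are closed, it is a covering. It induces an isomorphism of fundamental groups, so it is a diffeomorphism.

*Step 2: Moser's argument.* Lift $f_1$ by Lemma 9 to a bundle isomorphism $\Phi_1$. The invariant forms $\omega$ and $\Phi_1^*\omega_a$ are cohomologous, so
$$\Phi_1^*\omega_a-\omega=d\mu$$
for an invariant 1-form $\mu$. All the forms $\omega_t=\omega+t\,d\mu$ vanish on the fibres and have $\theta_{\omega_t}=\theta$. They are therefore symplectic by Lemma 6(a).

Define a vector field $v_t$ by $\iota_{v_t}\omega_t=-\mu$. It is invariant, so it projects to $B$. Its flow $\psi_t$ exists because $M$ is compact. The flow maps fibres to fibres and satisfies $\psi_t^*\omega_t=\omega$. The map $\Phi_1\circ\psi_1$ is the required symplectomorphism. ∎

### 4.5. Proofs of the theorems

**The closed case of Theorem 3.** The condition $a^m\ne0$ is clearly necessary. Assume it, and form the model for $\Pi=\pi_1M$ and the fibre group $L$. By (B3) there is a diffeomorphism $B\to B_L$ inducing the identity of $\Pi/L$. Lemma 9 lifts it to a bundle isomorphism $\Phi$. By Lemma 8(a), $\Phi^*\omega_a$ is an invariant symplectic form with isotropic fibres, and its class is $a$. ∎

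**Theorem 1(B) and the remaining assertions of Theorem 1.** Sufficiency in (B) is the case $k=m=n$ of Theorem 3. Conversely, the class of a Lagrangian form lies in $K$ and has non-zero top power, and $B$ is an infra-solvmanifold by Proposition 10.

Now let the bundle be almost Lagrangian. Then $TB\cong V$, so over an open base (A) applies to $a=0$.

Over a base of polycyclic type, the bundle $P_{\mathbb R}/P\to B$ has zero Chern class. It has a Lagrangian form by Lemma 6(a),(b), so $B$ is an infra-solvmanifold. By Lemma 6(c),(d), the classes $r$ in (1) are exactly the classes $r(a)$ with $a\in K$ and $a^n\neq0$. Together with (B), this proves the criterion. The invariant form in the class $a$ given by Theorem 3 has radiance obstruction $r(a)$. ∎

**Theorem 2.** Use $\phi$ to identify both fundamental groups with $\Pi$ and both symplectic classes with $a$. By Proposition 10, both manifolds are symplectomorphic to the same $(M_\Pi,\omega_a)$, by maps inducing the identity of $\Pi$. Composing one with the inverse of the other realises $\phi$.

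If $\phi(L)=L'$, both fibrations correspond to $M_\Pi\to B_L$, so the composite preserves fibres. Thus the triple determines the Lagrangian bundle. Every triple occurs by Lemma 8(a). ∎

The two classifications in Theorem 2 differ. On $\mathbb R^4/\mathbb Z^4$ take $\omega=dx_1\wedge dy_1+4\,dx_2\wedge dy_2$. The lattices
$$L=\langle\partial_{x_1},\partial_{x_2}\rangle,\qquad L'=\langle2\partial_{x_1}+\partial_{x_2},\,-2\partial_{y_1}+\partial_{y_2}\rangle$$
are primitive and Lagrangian. They give inequivalent fibrations of the same symplectic manifold, since $\omega(L,\mathbb Z^4)=\mathbb Z$ and $\omega(L',\mathbb Z^4)=2\mathbb Z$.

### 4.6. A hypothesis on the monodromy alone

**Proposition 11.** *Suppose a finite-index subgroup of the monodromy group preserves a sublattice $P_0\subset P$ of corank at most two and acts unipotently on it. Then the equivalence in Theorem 1(B) holds for every closed base $B$.*

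*Proof.* Infra-solvmanifolds are of polycyclic type. So it suffices to show that $B$ is of polycyclic type whenever it carries a closed isomorphism $\theta:TB\to V$.

Pass to a finite cover so that the whole monodromy is unipotent on $P_0$, and replace $P_0$ by its saturation. We show by induction on $n$ that $B$ is aspherical with polycyclic fundamental group. For $n\le2$, the manifold $B$ is a circle, a torus or a Klein bottle [Be].

Let $n\ge3$. Then $P_0\neq0$, so by Kolchin's theorem it contains a primitive invariant vector $\xi$. As in Tischler's argument [Ti], perturb $\theta$ by a small closed form so that its class lies in the dense subspace $H^1(B;\operatorname{Hom}(P,\mathbb Q))$. It remains an isomorphism.

The closed 1-form $\langle\theta,\xi\rangle$ now has rational periods and no zeros. It defines a fibration $B\to S^1$ with connected fibre $B'$. The restriction of $\theta$ is a closed isomorphism $TB'\to\operatorname{Hom}(P/\mathbb Z\xi,\mathbb R)$. The sublattice $P_0/\mathbb Z\xi$ shows that the induction hypothesis applies to $B'$. The claim for $B$ follows from the homotopy sequence of the fibration. ∎

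In particular, Theorem 1 settles the existence problem over all bases when the monodromy is virtually unipotent.

The condition on $B$ in Theorem 1(B) cannot be replaced by $TB\cong V$ for general closed bases. The trivial $T^3$-bundle over $\Sigma_g\times S^1$, with $g\ge2$, satisfies both $TB\cong V$ and (1). By Proposition 11 it has no Lagrangian form.

## 5. Proofs of the corollaries

### Proof of Corollary 4

If $B$ is non-orientable, then $H^3(B;\mathbb R)=0$, and every almost Lagrangian bundle over it has a Lagrangian form.

If $B$ is orientable, the local system $\Lambda^3V$ is trivial. On $H^1(B;V)$ define
$$q(r)=\int_B\det r,\qquad \lambda_c(r)=\int_B r\cdot c.$$
The cubic form $q$ is non-zero, because its value on the given radiance obstruction is, up to sign, the volume of $B$. By Poincaré duality, $\lambda_c$ determines the real Chern class.

By (1), there is no Lagrangian form exactly when $q$ vanishes on $\ker\lambda_c$. This happens exactly when **$\lambda_c$ is a non-zero linear factor of $q$**. A non-zero cubic has at most three linear factors up to scale, which proves the bound.

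The Hantzsche–Wendt manifold is the quotient of $\mathbb R^3/\mathbb Z^3$ by the free action of $(\mathbb Z/2)^2$ generated by
$$x\mapsto(x_1+\tfrac12,\,-x_2+\tfrac12,\,-x_3),\qquad x\mapsto(-x_1,\,x_2+\tfrac12,\,-x_3+\tfrac12).$$
Here $P=\bigoplus_i\mathbb Z\,dx_i$, and the three summands carry the three non-trivial characters of $(\mathbb Z/2)^2$. Taking invariants in the cohomology of $T^3$, the classes in $H^1(B;V)$ and $H^2(B;P_{\mathbb R})$ are
$$r=\sum_i r_i\,dx_i\otimes\partial_i,\qquad c=\sum_i c_i\,(dx_{i+1}\wedge dx_{i+2})\otimes dx_i,$$
with indices modulo 3. Up to non-zero constants,
$$q=r_1r_2r_3,\qquad \lambda_c=c_1r_1+c_2r_2+c_3r_3.$$

So there is no Lagrangian form precisely when exactly one $c_i$ is non-zero. Each of the three axes contains non-zero integral Chern classes, because $P$ splits.

Finally, $\Lambda^2V$ has no non-zero invariant vector, so $K=H^2(M;\mathbb R)$. For these bundles Lemma 6(c),(d) therefore gives $a^3=0$ for every $a\in H^2(M;\mathbb R)$. Hence $M$ has no symplectic form. ∎

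### Proof of Corollary 5

A principal $T^n$-bundle over $T^n$ is almost Lagrangian. Its Chern class is a tuple $c=(c_1,\dots,c_n)$ of elements of $\Lambda^2\mathbb Z^n$. Define
$$\mu_c:(\mathbb R^n)^n\to\Lambda^3\mathbb R^n,\qquad \mu_c(r)=\sum_i r_i\wedge c_i.$$
By (1), the bundle has a Lagrangian form exactly when $\ker\mu_c$ contains a tuple $(r_1,\dots,r_n)$ that is a basis of $\mathbb R^n$.

**All bundles.** For $n\le2$ we have $\mu_c=0$. For $n=3$, the kernel has codimension at most one. The determinant is an irreducible cubic, so it does not vanish on the whole kernel.

For $n\ge4$, take $c_1=e_1\wedge e_2+e_3\wedge e_4$ and $c_i=0$ for $i>1$. Then $\mu_c(r)=0$ forces $r_1=0$, so there is no Lagrangian form.

**Generic bundles, $n\ge9$.** Work over $\mathbb C$, and consider the pairs $(c,[r])$ in which $r$ is a basis, taken up to a common scalar, and $\mu_c(r)=0$. For a fixed basis $r$, the linear map $c\mapsto\mu_c(r)$ is onto. So the variety of pairs has dimension
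$$n\binom n2-\binom n3+n^2-1 .$$
For $n\ge9$ we have $\binom n3\ge n^2$, so this is less than $n\binom n2$. The projection of this variety to the space of all $c$ therefore lies in a hypersurface.

**Generic bundles, $3\le n\le8$.** It suffices to find one real $c^0$ such that $\mu_{c^0}$ is onto and its kernel contains a basis $r^0$. Indeed, Cramer's rule then gives a rational map $c\mapsto r_c\in\ker\mu_c$, regular at $c^0$, with $r_{c^0}=r^0$. The rational function $\det r_c$ is non-zero, so $r_c$ is defined and is a basis for $c$ outside a hypersurface.

Index the coordinates by $\mathbb Z/n=\{0,\dots,n-1\}$. Choose algebraically independent real numbers $w_{ij}$ for $i<j$, and put
$$c^0_s=\sum_{i<j,\ i+j\equiv s}w_{ij}\,e_i\wedge e_j .$$
Let $\mathcal T_t$ be the set of three-element subsets of $\mathbb Z/n$ with sum $t$. For $t\in\mathbb Z/n$ and $x\in\mathbb R^n$, set $r_s=x_{t-s}e_{t-s}$. Then
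$$\mu_{c^0}(r)=\sum_{\{i<j<l\}\in\mathcal T_t}(x_iw_{jl}-x_jw_{il}+x_lw_{ij})\,e_i\wedge e_j\wedge e_l. \tag{4}$$
Let $W_t$ be the matrix of (4) as a function of $x$. Its rows are indexed by $\mathcal T_t$ and its columns by $\mathbb Z/n$. Distinct triples in $\mathcal T_t$ share at most one point. Hence each $w_{ij}$ occurs in at most one entry of $W_t$.

*Claim: any $u\ge1$ triples in $\mathcal T_t$ cover at least $u+1$ points.*

Suppose they cover $p$ points. If $p\le6$, each point lies in at most two of the triples. Then $3u\le2p$, so $u<p$.

If $p\ge7$, then $n$ is 7 or 8. Translation by 1 maps $\mathcal T_t$ to $\mathcal T_{t+3}$, so all the $\mathcal T_t$ are translates of each other. Each therefore has $\binom n3/n$ elements, namely 5 for $n=7$ and 7 for $n=8$. The only case left is $n=8$ and $u=7$. The seven triples then cover all eight points, because $\mathcal T_0$ contains $\{0,2,6\}$, $\{1,3,4\}$ and $\{4,5,7\}$. This proves the claim.

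Delete any column $j$ of $W_t$. By the claim and Hall's marriage theorem, the rows can be matched to distinct remaining columns through non-zero entries. The corresponding minor is non-zero, since different matchings contribute different monomials in the $w_{ij}$. So $W_t$ has full row rank even after any one column is deleted.

In particular every $W_t$ is onto, so $\mu_{c^0}$ is onto by (4). Moreover, for each $j$ the kernel of $W_0$ contains a vector with $x_j\ne0$. A general linear combination of these vectors has all coordinates non-zero. The tuple $r^0_s=x_{-s}e_{-s}$ is then a basis lying in $\ker\mu_{c^0}$. ∎

The Hantzsche–Wendt bundles of Corollary 4 pull back to principal bundles over $T^3$, which have Lagrangian forms by Corollary 5. Thus a finite cover can remove the obstruction (1), whereas the real class $[\theta]\cdot c$ remains non-zero on every finite cover if it is non-zero on $B$.
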